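\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\p}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{The weak stability problem for multicolor Ramsey-Tur\'an numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ramsey-Tur\'an problem for $(K_{p_1},\dots,K_{p_k})$ asks how many edges an $n$-vertex graph with independence number $o(n)$ can have if it has an edge coloring with no $K_{p_i}$ in color $i$. In 1993, Erd\H{o}s, Hajnal, Simonovits, S\'os and Szemer\'edi asked whether this problem is always weakly stable, that is, whether any two asymptotically extremal graphs are at edit distance $o(n^2)$.

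We show that the answer is no, and characterize the stable cases for all cliques and any number of colors. Either all asymptotically extremal graphs are close to one Tur\'an graph, or no family of $2^{o(n^2)}$ graphs approximates them. For every $p\ge4$, the second alternative holds for $(K_p,K_q)$ with infinitely many $q$. A structure theorem in the cut metric holds in all cases. We also determine two new densities, $\rho(4,5)=\frac7{16}$ and $\rho(3,3,5)=\frac{15}{32}$, and find $1-2\rho(3,q)$ within a factor $2+o(1)$, which is the precision to which the Ramsey number $r(3,q)$ is known.
\end{abstract}

\section{Introduction}

The Ramsey number $r(p_1,\dots,p_k)$ is the least $N$ for which every $k$-coloring of the edges of $K_N$ has, for some $i$, a $K_{p_i}$ in color $i$. By Tur\'an's theorem, the largest $K_{t+1}$-free graph on $n$ vertices is the balanced complete $t$-partite graph $T_{n,t}$. Ramsey-Tur\'an theory, which goes back to Erd\H{o}s and S\'os \cite{ES}, asks what happens when the large independent sets of $T_{n,t}$ are forbidden as well.

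Throughout, $\p=(p_1,\dots,p_k)$ with all $p_i\ge3$. A graph is {\em $\p$-free} if its edges can be colored with $k$ colors so that color $i$ contains no $K_{p_i}$. Let $RT(n,\p,m)$ be the largest size of an $n$-vertex $\p$-free graph with independence number at most $m$.

\begin{definition}[Ramsey-Tur\'an density]
Put
\[
\rho(\p)=\lim_{\delta\to0}\lim_{n\to\infty}\frac{RT(n,\p,\delta n)}{n^2}
\qquad\text{and}\qquad
\tau(\p)=\frac1{1-2\rho(\p)}.
\]
A sequence of $n$-vertex graphs $G_n$ is {\em asymptotically extremal} if each $G_n$ is $\p$-free, $\alpha(G_n)=o(n)$ and $e(G_n)=(\rho(\p)+o(1))n^2$.
\end{definition}

Thus $\tau(\p)=t$ means that the extremal density is that of $T_{n,t}$. For one color, the results of \cite{ES,Sz,BE,EHSS} give $\tau(2s+1)=s$ and $\tau(2s)=s-\frac23$. For two colors, Erd\H{o}s, Hajnal, Simonovits, S\'os and Szemer\'edi \cite{EHSSS} obtained
\begin{equation}\label{known}
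\tau(3,3)=2,\qquad \tau(3,4)=3,\qquad \tau(3,5)=5,\qquad \tau(4,4)=\tfrac{14}3,
\end{equation}
and Hu and Lin \cite{HL} proved $\tau(3,6)=6$ and $\tau(3,7)=8$. The general case of a triangle against an odd clique is the subject of the following conjecture; see Kim, Kim and Liu \cite{KKL} for supporting evidence.

\begin{conjecture}[Erd\H{o}s et al. \cite{EHSSS}]\label{conj}
$\tau(3,2\ell-1)=r(3,\ell)-1$ for all $\ell\ge2$.
\end{conjecture}

For $n$-vertex graphs $G$ and $F$, let $\Delta(G,F)$ be the least number of edge additions and deletions that turn $G$ into a copy of $F$. The problem for $\p$ is {\em weakly stable} if $\Delta(G_n,F_n)=o(n^2)$ for any two asymptotically extremal sequences.

\begin{problem}[Erd\H{o}s et al. \cite{EHSSS}; see also \cite{HL}]\label{prob}
Is the Ramsey-Tur\'an problem weakly stable for every $\p$?
\end{problem}

Hu and Lin gave a positive answer for $(3,6)$ and $(3,7)$. Our main result describes exactly when the answer is positive. It is stated in terms of the finite {\em weighted colorings} of \cite{EHSSS}, whose edges are either {\em full} or {\em half} and whose optimal members determine $\rho(\p)$. These are defined in Subsection~\ref{weighted}.

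\begin{theorem}\label{main}
For every $\p$, the following hold.

(i) If no optimal weighted coloring has a half edge, then $t=\tau(\p)$ is an integer, and $\Delta(G_n,T_{n,t})=o(n^2)$ for every asymptotically extremal sequence.

(ii) Otherwise there is $c>0$ with the following property. For any families $\mathcal F_n$ of $n$-vertex graphs with $|\mathcal F_n|=2^{o(n^2)}$, some asymptotically extremal sequence satisfies
\[
\min_{F\in\mathcal F_n}\Delta(G_n,F)\ge(c-o(1))n^2 .
\]

In particular, weak stability holds if and only if no optimal weighted coloring has a half edge.
\end{theorem}

For $K_4$ we may take $c=\frac18$. So for suitable extremal graphs, no member of $\mathcal F_n$ is asymptotically a better approximation than the empty graph. The second alternative is common, and we can detect it in cases where the density is unknown.

\begin{theorem}\label{unstable}
Weak stability fails for every single even clique, for $(4,4)$, and, for each $p\ge4$, for $(p,q)$ with infinitely many even $q$.
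\end{theorem}

Weak stability is recorded in \cite{HL} as known for single cliques and for $(4,4)$. For even cliques and for $(4,4)$, this has to be read as a statement about the underlying weighted graph, since it is false for the distance $\Delta$. At the level of weighted graphs there is a general structure theorem. Here $A_T$ is the matrix of edge weights of $T$.

\begin{theorem}\label{structure}
Every asymptotically extremal sequence has a subsequence with the following property. There are an optimal weighted coloring $(T,u)$ and partitions $V(G_n)=\bigsqcup_{v\in V(T)}C_v$ such that $|C_v|=(u_v+o(1))n$, $e(C_v)=o(n^2)$, and
\[
e(X,Y)=A_T(v,w)|X||Y|+o(n^2)
\]
uniformly over $v\ne w$, $X\subseteq C_v$ and $Y\subseteq C_w$.
\end{theorem}

The same holds inside any given subsequence. Hence no separate stability argument is needed once the optimal weighted colorings have been found. We apply this to two further cases.

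\begin{theorem}\label{values}
We have $\rho(4,5)=\frac7{16}$ and $\rho(3,3,5)=\frac{15}{32}$, and both problems are weakly stable.
\end{theorem}

We do not settle Conjecture~\ref{conj}. We show, however, that $\tau(3,2\ell-1)$ obeys the best known asymptotic bounds for $r(3,\ell)$, which are due to Shearer \cite{Sh} and to Hefty, Horn, King and Pfender \cite{HHKP}:
\begin{equation}\label{r3}
\Big(\frac12-o(1)\Big)\frac{\ell^2}{\log\ell}\le r(3,\ell)\le(1+o(1))\frac{\ell^2}{\log\ell}.
\end{equation}

\begin{theorem}\label{asym}
As $q\to\infty$,
\[
\Big(\frac18-o(1)\Big)\frac{q^2}{\log q}\le\tau(3,q)\le\Big(\frac14+o(1)\Big)\frac{q^2}{\log q}.
\]
\end{theorem}

\noindent{\bf Notation:} We write $[k]=\{1,\dots,k\}$. The number of edges inside $X$ is $e(X)$, the number between disjoint sets $X$ and $Y$ is $e(X,Y)$, and $d(X,Y)=e(X,Y)/(|X||Y|)$. For a vector $x$, put $x(U)=\sum_{v\in U}x_v$. With two colors, the first is blue and the second is red. Logarithms are natural.

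\medskip\noindent{\bf Organization:} Section~\ref{pre} collects the tools. Theorems~\ref{main} and~\ref{structure} are proved in Section~\ref{s3}, Theorem~\ref{unstable} in Section~\ref{s4}, and Theorems~\ref{values} and~\ref{asym} in Section~\ref{s5}. Section~\ref{s6} discusses what remains open.

\section{Preliminaries}\label{pre}

\subsection{Regularity and limits}

A pair $(X,Y)$ is {\em $\eps$-regular} if $|d(X',Y')-d(X,Y)|\le\eps$ for all $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|\ge\eps|X|$ and $|Y'|\ge\eps|Y|$. We use the multicolor form of Szemer\'edi's lemma; see \cite{KS}.

\begin{lemma}\label{reg}
Given $k$ and $\eps>0$, there is $m_0$ with the following property. Let $G$ be a $k$-edge-colored graph on $n\ge m_0$ vertices, with a vertex partition $U_1,\dots,U_k$. Then there are disjoint sets $V_1,\dots,V_m$ of equal size, where $1/\eps\le m\le m_0$, that cover all but $\eps n$ vertices. Each of them lies in some $U_i$, and all but $\eps m^2$ of the pairs are $\eps$-regular in every color.
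\end{lemma}

The next two lemmas come from \cite{EHSSS}; the form of the first is that of Balogh, Liu and Sharifzadeh \cite{BLS}.

\begin{lemma}\label{part}
Let $G_n$ be $k$-edge-colored with $\alpha(G_n)=o(n)$. Then $V(G_n)$ has a partition $U_1,\dots,U_k$ such that every subset of $U_i$ spanning no edge of color $i$ has $o(n)$ vertices.
\end{lemma}
\pf Let $\alpha(G_n)\le\delta n$. While possible, remove a set of more than $\sqrt\delta n$ vertices that spans no edge of color $1$. Let $U_1$ be what is left. At most $1/\sqrt\delta$ sets are removed, so on their union the graph formed by colors $2,\dots,k$ has independence number at most $\sqrt\delta n$. Repeat the argument on that graph. \qed

\begin{lemma}\label{embed}
Let $b\le a\le p$, $0<\gamma<\frac12$ and $\eps\le(\gamma/2)^p/(p+1)$. Let $V_1,\dots,V_a$ be pairwise $\eps$-regular with density at least $\gamma$, and with density at least $\frac12+\gamma$ among the first $b$ sets. Suppose that for $j\le b$, any $\eps|V_j|$ vertices of $V_j$ span an edge. Then the graph contains $K_{a+b}$.
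\end{lemma}
\pf Treat $j=a,a-1,\dots,1$ in turn. For $i\le j$, let $V_i'\subseteq V_i$ be the common neighborhood of the vertices chosen so far. We maintain $|V_i'|\ge(\gamma/2)^{a-j}|V_i|$. By regularity, all but $a\eps|V_j|$ vertices of $V_j'$ have at least $(d(V_i,V_j)-\eps)|V_i'|$ neighbors in $V_i'$ for every $i<j$. So at least $\eps|V_j|$ vertices have this property. If $j>b$, choose one of them. If $j\le b$, choose two adjacent ones; they have at least $\gamma|V_i'|$ common neighbors in each $V_i'$ with $i<j$. \qed

We also need the compactness theorem of Lov\'asz and Szegedy for edge-colored graphs.

\begin{lemma}[Lov\'asz and Szegedy \cite{LS}]\label{limit}
Let $A_n$ be symmetric matrices with zero diagonal and entries in a finite set $C$, with orders tending to infinity. There are a subsequence and symmetric measurable functions $W_c:[0,1]^2\to[0,1]$, $c\in C$, with $\sum_cW_c=1$, such that the following holds for each $s$. The principal submatrix of $A_n$ on $s$ random indices converges in distribution to the symmetric matrix ${\bf A}_s$ with zero diagonal generated thus: choose independent uniform points $\xi_1,\dots,\xi_s\in[0,1]$, and then, independently for $a<b$, let ${\bf A}_s(a,b)=c$ with probability $W_c(\xi_a,\xi_b)$.
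\end{lemma}

\subsection{Weighted colorings and a signed Bollob\'as-Erd\H{o}s graph}\label{weighted}

\begin{definition}[Weighted coloring \cite{EHSSS}]
A {\em weighted coloring} $T$ is a complete graph whose vertices and edges have colors in $[k]$, together with a set $H$ of {\em half} edges. Each half edge has the same color as both of its ends. The other edges are {\em full}.

A {\em generalized clique} of color $i$ is a pair $Y\subseteq X\subseteq V(T)$ such that all edges in $X$ have color $i$, all vertices of $Y$ have color $i$, and $Y$ spans no half edge. Its {\em order} is $|X|+|Y|$. We call $T$ {\em admissible} for $\p$ if, for every $i$, all generalized cliques of color $i$ have order less than $p_i$.
\end{definition}

The restriction on half edges loses nothing, since any other half edge could be made full without creating a generalized clique. An admissible $T$ has fewer than $r(\p)$ vertices. Let $A_T$ be the matrix with $0$ on the diagonal, $\frac12$ on half edges and $1$ on full edges.

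\begin{theorem}[Erd\H{o}s et al. \cite{EHSSS}]\label{EHSSS}
$2\rho(\p)$ is the maximum of $u^{\top}A_Tu$ over admissible $T$ and probability vectors $u$.
\end{theorem}

We call $(T,u)$ {\em optimal} if it attains this maximum and all $u_v$ are positive. Let $J$ be the all-ones matrix, and put $M_T=J-A_T$. This is the identity plus half the adjacency matrix of $H$. Then $1/\tau(\p)$ is the minimum of $u^{\top}M_Tu$. If an optimal $T$ has no half edge, then $u$ is uniform and $|V(T)|=\tau(\p)$.

\begin{lemma}\label{weights}
Let $(T,u)$ be optimal and $x=\tau(\p)u$. Let $d_U(v)$ be the number of half edges from $v$ to $U$.

(i) For each vertex $v$, $\;x_v+\frac12\sum_{w:\,vw\in H}x_w=1$.

(ii) For each $U\subseteq V(T)$, $\;|U|=x(U)+\frac12\sum_vx_vd_U(v)$.

(iii) If $T[U]$ is admissible for $\p'$, then $x(U)\le\tau(\p')$.

(iv) If $Y$ is a maximal subset of $X$ spanning no half edge, then $2x(X)\le|X|+|Y|$.
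\end{lemma}
\pf As $u$ is an interior minimizer, all entries of $M_Tu$ are equal, and their common value is $u^{\top}M_Tu=1/\tau(\p)$. This is (i). Summing (i) over $U$ gives (ii).

Let $y$ be the restriction of $x$ to $U$. Then $x(U)^2/\tau(\p')\le y^{\top}M_Ty\le x(U)$, by Theorem~\ref{EHSSS} and (i). This gives (iii).

Every vertex of $X\setminus Y$ sends a half edge to $Y$. So (ii) gives $|Y|\ge x(Y)+\frac12x(X\setminus Y)$ and $|X|\ge x(X)+\frac12x(X\setminus Y)$. Adding these proves (iv). \qed

Half edges are realized by the geometric construction of Bollob\'as and Erd\H{o}s \cite{BE}. We need both of its signs at once.

\begin{lemma}\label{BE}
For every $\eps\in(0,1)$ there are a triangle-free graph $\Gamma$ on some number $L$ of vertices and a map $\sigma:V(\Gamma)^2\to\{-1,0,1\}$ such that

(a) $\alpha(\Gamma)\le\eps L$, and $\sigma$ vanishes on at most $\eps L^2$ pairs;

(b) if $yy'$ and $zz'$ are edges, then $\sigma$ is not identically $1$ or identically $-1$ on $\{y,y'\}\times\{z,z'\}$.
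\end{lemma}
\pf Take $h$ large and put $\mu=\eps^{1/2}h^{-1/4}$. Partition the unit sphere of $\mathbb R^h$ into finitely many cells of diameter at most $\mu/4$. The vertices of $\Gamma$ are $L$ independent uniform points of the sphere, where $L$ is large in terms of $h$. Join $y$ and $y'$ if $|y+y'|\le\mu$. Let $\sigma(y,z)$ be the sign of $\langle y,z\rangle$ if $|\langle y,z\rangle|>\mu^2/4$, and $0$ otherwise.

A triangle $yy'y''$ would give $2=|(y+y')+(y+y'')-(y'+y'')|\le3\mu$, which is false. Property (b) follows from $|\langle y+y',z+z'\rangle|\le\mu^2$.

The density of $\langle y,z\rangle$ is at most $\sqrt h$, so $\sigma(y,z)=0$ with probability at most $\eps/2$. Next, let $I$ be independent and let $S$ be the union of the cells meeting $I$. Any $y,z\in S$ satisfy $|y+z|>\mu/2$. Hence the cone over $S$ with apex $0$ has diameter at most $2(1-\mu^2/16)^{1/2}$. By the isodiametric inequality, the normalized measure of $S$ is at most
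\[
(1-\mu^2/16)^{h/2}\le e^{-\eps\sqrt h/32}<\eps/2 .
\]
There are finitely many unions of cells, so (a) holds with high probability by the law of large numbers. \qed

\section{Proofs of Theorems \ref{main} and \ref{structure}}\label{s3}

We write $\rho=\rho(\p)$ and $r=r(\p)$.

\subsection{The structure of asymptotically extremal graphs}

Call a symmetric matrix with zero diagonal and entries in $\{0,\frac12,1\}$ {\em good} if each principal submatrix with no zero off the diagonal equals $A_T$ for some admissible $T$. Principal submatrices of a good matrix are good. A good matrix $A$ has two further properties.

\smallskip
(G1) Among any $r$ indices there are distinct $a,b$ with $A(a,b)=0$.

(G2) $y^{\top}Ay\le2\rho\,(\sum_ay_a)^2$ for all nonnegative vectors $y$.

\smallskip\noindent
The first is immediate. For the second, use the argument of Motzkin and Straus \cite{MS}. If $A(a,b)=0$, the form changes linearly when weight is moved between $a$ and $b$. So its maximum on the simplex is attained on a set of indices with no such pair, and Theorem~\ref{EHSSS} applies.

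\begin{lemma}\label{matrix}
Let $A_n$ be good matrices of orders $m=m(n)\to\infty$ whose average entry tends to $2\rho$. Along a subsequence, there are an optimal $(T,u)$ and maps $\pi:[m]\to V(T)$ such that $|\pi^{-1}(v)|=(u_v+o(1))m$ and $A_n(a,b)=A_T(\pi(a),\pi(b))$ for all but $o(m^2)$ pairs.
\end{lemma}
\pf Apply Lemma~\ref{limit} and put $W=\frac12W_{1/2}+W_1$. Then $\int W=2\rho$, and each ${\bf A}_s$ is almost surely good.

\begin{claim}\label{twins}
For almost every $(y,z)$ with $W(y,z)=0$, the functions $W(y,\cdot)$ and $W(z,\cdot)$ agree almost everywhere.
\end{claim}
\pf Let $f\ge0$ be bounded. Apply (G2) to ${\bf A}_s$ and the vector $(f(\xi_a)/s)_a$, take expectations and let $s\to\infty$. This gives $\langle f,Wf\rangle\le2\rho(\int f)^2$, with equality for $f=1$. Now take $f=1+\lambda g$, where $g$ is bounded, $\int g=0$ and $\lambda$ is small of either sign. We get $\langle1,Wg\rangle=0$ and $\langle g,Wg\rangle\le0$. So the kernel $K=1-W$ is positive semidefinite, because for every constant $c$,
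\[
\langle c+g,K(c+g)\rangle=c^2(1-2\rho)-\langle g,Wg\rangle\ge0 .
\]

Let $K_j$ be obtained by averaging $K$ over dyadic squares of side $2^{-j}$. For any $y_1,y_2,y_3$, the matrix $(K_j(y_a,y_b))$ is positive semidefinite with diagonal entries at most $1$. It stays positive semidefinite when these are raised to $1$. Since $K_j\to K$ almost everywhere, for almost every triple the matrix with unit diagonal and off-diagonal entries $K(y_a,y_b)$ is positive semidefinite. If $K(y_1,y_2)=1$, then $(1,-1,0)$ is a null vector of this matrix, so $K(y_1,y_3)=K(y_2,y_3)$. The claim follows by Fubini's theorem. \qed

Among $r$ random points, almost surely some pair has $W=0$. Otherwise, with positive probability ${\bf A}_r$ would violate (G1). By Claim~\ref{twins}, among $r$ independent samples of the random function $W(\xi,\cdot)\in L^1[0,1]$, two almost surely coincide. The distribution of this random function is therefore supported on fewer than $r$ points.

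Let $P_1,\dots,P_t$ be the corresponding parts of $[0,1]$, with measures $u_1,\dots,u_t>0$. By symmetry, $W$ equals a constant $B(v,w)$ almost everywhere on $P_v\times P_w$. We have $B(v,v)=0$, since all $r$ points may fall in $P_v$. For $v\ne w$ we have $B(v,w)>0$, by Claim~\ref{twins}.

Let ${\bf B}$ be ${\bf A}_t$ conditioned on $\xi_v\in P_v$ for all $v$. By (G2), $u^{\top}{\bf B}u\le2\rho$ almost surely, while the expectation of $u^{\top}{\bf B}u$ is $\int W=2\rho$. So $u^{\top}{\bf B}u$ is constant. Given the points $\xi_v$, the entries above the diagonal are independent, and hence each has conditional variance zero. Thus ${\bf B}=B$ almost surely. It follows that $B=A_T$ for an admissible $T$. Moreover, each entry of ${\bf A}_s$ is almost surely the entry of $B$ indexed by the parts containing its two points.

Suppose that the first $t$ indices of ${\bf A}_{t+2}$ induce $B$, an event of positive probability. Then their points lie in distinct parts, one in each. So each further index has a zero entry against exactly one of the first $t$, which we call its class. The entry between the last two indices is the entry of $B$ indexed by their classes.

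By convergence in distribution, there are $t$ indices of $A_n$ inducing $B$ for which the same description holds for all but $o(m^2)$ pairs of further indices. This defines $\pi$. Along a subsequence, the proportions of the classes converge to a probability vector $u'$ with $u'^{\top}A_Tu'=2\rho$. Delete from $T$ the vertices with $u'_v=0$, and reassign their $o(m)$ indices arbitrarily. The resulting pair is optimal. \qed

\noindent{\em Proof of Theorem \ref{structure}.}
Fix a $\p$-free coloring of $G_n$ and a partition $U_1,\dots,U_k$ from Lemma~\ref{part}. Given $\gamma>0$, put $p=\max p_i$ and $\eps=(\gamma/2)^p/(p+1)$. Take $V_1,\dots,V_m$ from Lemma~\ref{reg}, and give the index $a$ color $i$ if $V_a\subseteq U_i$. For large $n$, any $\eps|V_a|$ vertices of $V_a$ then span an edge of color $i$.

For $a\ne b$, let $C_{ab}$ be the set of colors of density at least $\gamma$ in $(V_a,V_b)$ if this pair is $\eps$-regular in all colors. Otherwise let $C_{ab}=\emptyset$. Define a matrix $A$ with zero diagonal, and color its nonzero entries, as follows.
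\begin{itemize}
\item If $C_{ab}=\emptyset$, put $A(a,b)=0$.
\item If $C_{ab}=\{i\}$, both $a$ and $b$ have color $i$, and the density in color $i$ is less than $\frac12+\gamma$, put $A(a,b)=\frac12$ and use color $i$.
\item Otherwise put $A(a,b)=1$ and use a color from $C_{ab}$. If $a$ and $b$ have the same color, avoid that color when possible.
\end{itemize}
A full edge with the same color as both of its ends has density at least $\frac12+\gamma$ in that color. So, by Lemma~\ref{embed}, a generalized clique of color $i$ and order $p_i$ would give a $K_{p_i}$ of color $i$ in $G_n$. Therefore $A$ is good. Also, $d(V_a,V_b)\le A(a,b)+k\gamma$ for every pair that is regular in all colors.

Now let $\gamma\to0$ slowly as $n\to\infty$. The densities $d(V_a,V_b)$ have average $2\rho+o(1)$, while the average entry of $A$ is at most $2\rho$ by (G2). Hence the latter tends to $2\rho$, and
\[
\sum_{a\ne b}|A(a,b)-d(V_a,V_b)|=o(m^2).
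\]
Apply Lemma~\ref{matrix}. Let $C_v$ be the union of the sets $V_a$ with $\pi(a)=v$, and place the $o(n)$ uncovered vertices arbitrarily. The required estimates follow by summing over the regular pairs. \qed

\noindent{\em Proof of Theorem \ref{main}(i).}
Every optimal weighted coloring now has $t=\tau(\p)$ vertices, uniform weights and only full edges. By the proof of Theorem~\ref{structure}, every subsequence of $\{G_n\}$ has a further subsequence along which $\Delta(G_n,T_{n,t})=o(n^2)$. So this holds along the whole sequence. \qed

\subsection{Instability in the presence of a half edge}

We modify the generalized Bollob\'as-Erd\H{o}s graphs of \cite{EHSSS} by building each class from many small spheres and choosing an independent sign for each pair of spheres.

\begin{construction}\label{con}
Let $(T,u)$ be optimal, and take $\Gamma$, $L$ and $\sigma$ from Lemma~\ref{BE} for some $\eps>0$. Split $n$ vertices into classes $C_v$ of size $u_vn+O(1)$.

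(1) Inside $C_v$, place $\lfloor|C_v|/L\rfloor$ disjoint copies of $\Gamma$, in the color of $v$.

(2) For each full edge $vw$, join $C_v$ completely to $C_w$ in the color of $vw$.

(3) For each half edge $vw$, each copy of $\Gamma$ in $C_v$ and each copy in $C_w$, choose an independent uniform sign $s\in\{-1,1\}$. Join $y$ in the first copy to $z$ in the second, in the color of $vw$, if $\sigma(y,z)=s$.
\end{construction}

\begin{claim}\label{free}
For every choice of signs, the resulting graph $G$ is $\p$-free, and $\alpha(G)\le\eps n+O(L)$.
\end{claim}
\pf The bound on $\alpha(G)$ follows from (1). A clique of color $i$ has at most two vertices in each class. Let $X$ be the set of classes that it meets, and $Y$ the set of classes that it meets twice. All edges of $T[X]$ and all vertices of $Y$ have color $i$.

Two adjacent vertices in one class lie in the same copy of $\Gamma$. So, if $Y$ spanned a half edge, one sign would govern four edges of the clique, contradicting Lemma~\ref{BE}(b). Thus $(X,Y)$ is a generalized clique, and the clique has $|X|+|Y|<p_i$ vertices. \qed

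\noindent{\em Proof of Theorem \ref{main}(ii).}
Choose an optimal $(T,u)$ with $H\ne\emptyset$, and put
\[
c=\frac12\sum_{vw\in H}u_vu_w>0 .
\]
Fix $\eps>0$ and consider Construction~\ref{con}. At least $(1-\eps)(2c-o(1))n^2$ pairs of vertices are {\em active}, meaning that they occur in (3) with $\sigma\ne0$. Each active pair is an edge with probability exactly $\frac12$. So, for large $n$, the expected size of $G$ is at least $(\rho-\eps)n^2$. For any fixed graph $F$ on the same vertex set, the expected number of active pairs on which $G$ and $F$ disagree is at least $(c-\eps)n^2$.

Both quantities are, up to an additive constant, sums of at most $n^2/L^2$ independent random variables with values in $[0,L^2]$. By Hoeffding's inequality, each falls $\eps n^2$ below its expectation with probability at most $\exp(-2\eps^2n^2/L^2)$. The members of $\mathcal F_n$ have at most $n!\,|\mathcal F_n|=2^{o(n^2)}$ labelings in total, and $L$ does not depend on $n$. Hence, for large $n$, some choice of signs gives
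\[
\alpha(G)\le2\eps n,\qquad e(G)\ge(\rho-2\eps)n^2,\qquad \min_{F\in\mathcal F_n}\Delta(G,F)\ge(c-2\eps)n^2 .
\]
Letting $\eps\to0$ slowly gives the required sequence.

Taking $\mathcal F_n=\{F_n\}$ for an asymptotically extremal sequence $\{F_n\}$ shows that weak stability fails. For $K_4$, a single half edge with $u=(\frac12,\frac12)$ is optimal, which gives $c=\frac18$. \qed

\section{Proof of Theorem \ref{unstable}}\label{s4}

By Theorem~\ref{main}, weak stability fails whenever $\tau(\p)$ is not an integer. This covers the even cliques and $(4,4)$.

Now fix $p\ge4$. For $\ell\ge2$, put
\[
q=2\ell+2,\qquad N(\ell)=r(p,\ell+1)-1,\qquad s=\lfloor(p-1)/2\rfloor .
\]
We compare weighted colorings with and without half edges.

\begin{lemma}\label{low}
$\tau(p,q)\ge N(\ell)+s+\frac13$.
\end{lemma}
\pf Take a set $R$ of $N(\ell)$ red vertices, with its edges colored so that there is no blue $K_p$ and no red $K_{\ell+1}$. Add a blue clique $D$ of $s$ blue vertices, joined to $R$ in red. We add one more vertex and one half edge.

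Suppose first that $p$ is even. Add a blue vertex joined to $R$ in red and to $D$ in blue, with one of its edges to $D$ half. Blue generalized cliques have order at most $2s+1=p-1$. A red clique has at most $\ell$ red vertices and one blue vertex, so red generalized cliques have order at most $2\ell+1$.

Suppose next that $p$ is odd, so that $s\ge2$. Pick $y\in R$ and $b\in D$. Add a red vertex $y'$ with the same edge colors as $y$, and join it to $y$ by a red half edge. Then recolor in blue the edge $by$ and all edges between $D\setminus\{b\}$ and $y'$. A blue clique containing vertices of both colors lies in $\{b,y\}$ or in $(D\setminus\{b\})\cup\{y'\}$. So blue generalized cliques still have order at most $2s=p-1$. A red clique containing both $y$ and $y'$ avoids $D$, and gives order at most $(\ell+1)+\ell$. Every other red clique gives order at most $2\ell+1$, as before.

In both cases we have an admissible $T$. Put $x_v=\frac23$ at the two ends of the half edge and $x_v=1$ elsewhere. All entries of $M_Tx$ equal $1$, so $\tau(p,q)\ge\sum_vx_v=N(\ell)+s+\frac13$. \qed

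\begin{lemma}\label{up}
There is $C=C(p)$ such that every weighted coloring that is admissible for $(p,q)$ and has no half edge has at most
$\max\{N(\ell)+s,\;N(\ell-1)+C\ell^{p-3}\}$ vertices.
\end{lemma}
\pf Let $R$ and $D$ be the sets of red and blue vertices. A red clique with $a$ red and $a'$ blue vertices satisfies $2a+a'\le2\ell+1$. In particular, $|R|\le N(\ell)$. If $D$ is a blue clique, then $2|D|\le p-1$ and we are done.

Otherwise, let $b,b'\in D$ be joined by a red edge. The vertices of $R$ joined in red to both span no red $K_\ell$, so there are at most $N(\ell-1)$ of them. The blue neighbors of $b$ in $R$ span no blue $K_{p-2}$ and no red $K_{\ell+1}$, and the same holds for $b'$. Finally, $D$ spans no blue $K_{\lceil p/2\rceil}$ and no red $K_q$. The number of vertices is therefore at most
\[
N(\ell-1)+2r(p-2,\ell+1)+r(\lceil p/2\rceil,q).
\]
Since $\lceil p/2\rceil\le p-2$, the Erd\H{o}s-Szekeres bound $r(a,b)\le\binom{a+b-2}{a-1}$ shows that the last two terms are $O(\ell^{p-3})$. \qed

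Brada\v{c} \cite{Br} proved that $r(p,\ell)=\Omega(\ell^{p-1}/(\log\ell)^{2p-4})$ for fixed $p$. Thus $N(\ell)/\ell^{p-2}\to\infty$, and so $N(\ell)-N(\ell-1)>C\ell^{p-3}$ for infinitely many $\ell$. For these $\ell$, Lemmas~\ref{low} and~\ref{up} show that every admissible coloring without half edges has fewer than $\tau(p,q)$ vertices. Hence every optimal one has a half edge, and Theorem~\ref{main} completes the proof. \qed

\section{Proofs of Theorems \ref{values} and \ref{asym}}\label{s5}

In this section, $(T,u)$ is optimal for the problem under discussion, and $x$ is as in Lemma~\ref{weights}. If all edges from a vertex $v$ to a set $U$ have color $i$, then $T[U]$ is admissible with $p_i-1$ in place of $p_i$. When $p_i=3$, this means that color $i$ does not occur in $T[U]$. We use this together with Lemma~\ref{weights}(iii) and (\ref{known}).

\subsection{$\rho(4,5)=7/16$ and $\rho(3,3,5)=15/32$}

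\begin{lemma}\label{five}
Let $p_k=5$ and $N=r(p_1,\dots,p_{k-1},3)-1$. Then $\tau(\p)\ge N$. If all vertices of $T$ have color $k$, then $T$ has no half edge and $\tau(\p)=N$.
\end{lemma}
\pf For the lower bound, take a Ramsey coloring on $N$ vertices and give all vertices color $k$.

Suppose that all vertices of $T$ have color $k$. Then every triangle of color $k$ consists of half edges. Let $U$ be a maximal set inducing a forest in $H$, chosen to contain a half edge if there is one. Then $U$ spans no triangle of color $k$, so $|U|\le N$. Every vertex outside $U$ sends at least two half edges to $U$. By Lemma~\ref{weights}(ii), $|U|\ge\tau(\p)$, and the inequality is strict if $U$ spans a half edge. As $\tau(\p)\ge N$, the lemma follows. \qed

We have $r(4,3)=9$ and $r(3,3,3)=17$ by \cite{GG}. So, by Lemma~\ref{five} and Theorem~\ref{main}, Theorem~\ref{values} follows once we show that all vertices of $T$ have the last color.

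\medskip\noindent{\bf Part (I)\; $\p=(4,5)$}

\smallskip
Suppose that $b$ is a blue vertex. The vertices joined to $b$ in red have total weight at most $\tau(4,4)=\frac{14}3$. The vertices joined to $b$ in blue form a red clique $Q\sqcup X$, where $Q$ consists of blue vertices and $X$ of red vertices. All edges from $b$ to $Q$ are half. By Lemma~\ref{weights}(iv) and admissibility, $x(X)\le\frac12(4-|Q|)$.

Lemma~\ref{weights}(i) shows that $x_b+x(Q)$ equals $1$ if $Q=\emptyset$, is at most $\frac43$ if $|Q|=1$, and is always less than $2$. In every case, $x_b+x(Q)+x(X)\le3$. Hence $\tau(4,5)\le3+\frac{14}3<8$, a contradiction.

\medskip\noindent{\bf Part (II)\; $\p=(3,3,5)$}

\smallskip
If $p_i=3$, a vertex of color $i$ lies on no edge of color $i$, and so has weight $1$. Splitting the other vertices by the color of their edge to such a vertex gives $\tau(3,3,3)\le1+2\tau(3,3)=5$.

We claim that $\tau(3,3,4)<10$. If an optimal coloring for $(3,3,4)$ has a vertex of color $1$ or $2$, then $\tau(3,3,4)\le1+\tau(3,4)+\tau(3,3,3)\le9$. Otherwise all its edges of color $3$ are half. A maximal set $Y$ spanning no half edge then has $|Y|<r(3,3)=6$, while Lemma~\ref{weights}(ii) gives $|Y|>\frac12\tau(3,3,4)$. This proves the claim.

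Finally, a vertex of color $1$ or $2$ in an optimal coloring for $(3,3,5)$ would give
\[
\tau(3,3,5)\le1+\tau(3,5)+\tau(3,3,4)<16,
\]
a contradiction. This proves Theorem~\ref{values}. \qed

\subsection{The order of $\tau(3,q)$}

A Ramsey coloring with all vertices red shows that $\tau(3,q)\ge r(3,\lceil q/2\rceil)-1$. With (\ref{r3}), this gives the lower bound in Theorem~\ref{asym}.

Call $\kappa>0$ a {\em Shearer constant} if every triangle-free graph with $n$ vertices and maximum degree at most $d$ has an independent set of size at least $(\kappa-o(1))n(\log d)/d$, as $d\to\infty$. Shearer \cite{Sh} proved that $1$ is such a constant. So the upper bound follows from the next lemma.

\begin{lemma}\label{shearer}
If $\kappa$ is a Shearer constant, then $\tau(3,q)\le\big(\frac1{4\kappa}+o(1)\big)q^2/\log q$.
\end{lemma}
\pf Put $\ell=q/2$. The blue vertices of $T$ lie on no blue edge, so they form a red clique and there are fewer than $q$ of them. Thus the set $R$ of red vertices has $x(R)\ge\tau(3,q)-q$, and it contains all half edges. The blue neighborhood of any vertex of $R$ is a red clique of red vertices. By Lemma~\ref{weights}(iv), its weight is at most $\ell$.

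Fix a small $\eps>0$, and select each $v\in R$ independently with probability $\eps x_v$. By Lemma~\ref{weights}(i), the expected number of half edges with both ends selected is
\[
\eps^2\sum_{vw\in H}x_vx_w=\eps^2\sum_{v\in R}x_v(1-x_v)\le\eps^2x(R).
\]
Put $d=(1+\eps)\eps\ell$. By Chernoff's inequality, a selected vertex has more than $d$ selected blue neighbors with probability at most $e^{-\eps^3\ell/3}$, which is at most $\eps$ for large $q$. Delete all such vertices, and one end of each selected half edge. For some outcome, at least $(1-2\eps)\eps\,x(R)$ vertices remain.

The blue graph on these vertices is triangle-free and has maximum degree at most $d$. An independent set in it is a red clique of red vertices with no half edge, so it has fewer than $\ell$ vertices. Therefore
\[
\ell\ge(\kappa-o(1))(1-2\eps)\eps\,x(R)\,\frac{\log d}{d}
=(\kappa-o(1))\frac{1-2\eps}{1+\eps}\cdot\frac{x(R)\log\ell}{\ell}.
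\]
As $\eps$ is arbitrary, the lemma follows. \qed

\section{Concluding remarks and problems}\label{s6}

Problem~\ref{prob} cannot be rescued by allowing every generalized Bollob\'as-Erd\H{o}s graph as a model. Such a graph has boundedly many classes, and it is described by the signs of $O(n^2)$ quadratic polynomials in the coordinates of $n$ points of $\mathbb R^h$ and a distance parameter. For $h=o(n/\log n)$, Warren's theorem \cite{Wa} shows that there are only $2^{o(n^2)}$ such graphs. So, in case (ii) of Theorem~\ref{main}, some asymptotically extremal graphs are far from all of them.

What survives is Theorem~\ref{structure}. It reduces uniqueness in the cut metric to the following finite question, which we have not been able to answer.

\begin{problem}
Is there a $\p$ with two optimal weighted colorings $(T,u)$ and $(T',u')$ such that $(A_T,u)$ and $(A_{T'},u')$ are not isomorphic?
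\end{problem}

Conjecture~\ref{conj} remains open. Lemma~\ref{shearer} shows that its asymptotic form $\tau(3,2\ell-1)\sim r(3,\ell)$ holds in each of two extreme situations: if the upper bound in (\ref{r3}) is tight, and if $2$, the value suggested by random graphs, is a Shearer constant.

A proof of the exact conjecture would also give information about classical Ramsey numbers. Take a coloring on $r(3,2\ell+1)-1$ red vertices with no blue triangle and no red $K_{2\ell+1}$, and replace each vertex by a red half edge. The result is admissible for $(3,6\ell+1)$. So Conjecture~\ref{conj} implies a positive answer to the next problem, which does not follow from (\ref{r3}).

\begin{problem}
Is $r(3,3\ell+1)-1\ge\frac43\big(r(3,2\ell+1)-1\big)$ for every $\ell\ge1$?
\end{problem}

\end{document}
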